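\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{itemsep=0pt,label=(\alph*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Poiss}{\mathrm{Poiss}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\kA}{\mathfrak{A}}
\newcommand{\kE}{\mathfrak{E}}
\newcommand{\cC}{\mathcal{C}}
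\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the Poissonian cutoff profile\\ for conjugacy classes of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Teyssier recently proved that the random walk on $\kS_n$ generated by any nontrivial conjugacy class with at least $\delta n$ fixed points has a Poissonian cutoff profile. We give a short proof of this theorem, in full generality, from textbook facts about symmetric groups.

All the character estimates come from one inequality, which compares a character with the probability that a random set consists of fixed points. Sharp bounds at high frequencies turn out to be unnecessary: shortly before the cutoff time the walk has few cycles, and a crude bound then suffices.
\end{abstract}

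\tableofcontents

\section{Introduction}

\subsection{Some history}

Let $\cC\neq\{\Id\}$ be a conjugacy class of the symmetric group $\kS_n$, and let $X_t$ be a product of $t$ independent uniform elements of $\cC$. The law $\Unif_\cC^{*t}$ of $X_t$ is carried by one coset $\kE(\cC,t)$ of the alternating group $\kA_n$. One asks how far it is from the uniform measure on that coset, in the total variation distance $\dtv$.

For transpositions, Diaconis and Shahshahani \cite{DS81} discovered that the distance to stationarity falls abruptly from $1$ to $0$ around time $\frac12 n\ln n$. This cutoff was later established for cycles of length $o(n)$ \cite{BSZ11,Hou16}, for classes with support $o(n)$ \cite{BS19}, and, by Olesker-Taylor, Teyssier and Th\'evenin \cite{OTT25}, for all classes with a positive proportion of fixed points.

The limit of the distance inside the cutoff window is called the \emph{cutoff profile}. Teyssier \cite{Tey20} found it for transpositions, and Nestoridi and Olesker-Taylor \cite{NO22} for cycles of length $o(n)$. Jain and Sawhney \cite{JS24} gave a simpler proof for transpositions, and their method has been extended to cycles \cite{She26,SSZZ26}. Finally, Teyssier \cite{Tey26} obtained the profile in the whole range of \cite{OTT25}.

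\subsection{Main results}

The purpose of this paper is to give a short proof of the following statement, which is \cite[Theorem~1.1]{Tey26}. We write $f_1$ for the number of fixed points.

\begin{theorem}[Teyssier]\label{thm:main}
Fix $\delta>0$ and $a\in\bbR$, and let $n\to\infty$ along any infinite set of integers. Suppose that $\cC^{(n)}\neq\{\Id\}$ is a conjugacy class of $\kS_n$ with $f_1(\cC^{(n)})\geq\delta n$ for large $n$, and that $t_n$ is an integer with
\begin{equation}
t_n=\frac{\ln n+a+o(1)}{\ln\big(n/f_1(\cC^{(n)})\big)}.
\end{equation}
Then
\begin{equation}
\dtv\big(\Unif_{\cC^{(n)}}^{*t_n},\Unif_{\kE(\cC^{(n)},t_n)}\big)\to\dtv\big(\Poiss(1),\Poiss(1+e^{-a})\big).
\end{equation}
\end{theorem}

The proof also identifies the law of $X_{t_n}$. Up to $o(1)$ in total variation, it is the measure on $\kE(\cC^{(n)},t_n)$ with weights proportional to $(1+e^{-a})^{f_1}$; see \eqref{eq:tilt}. The two theorems of \cite{Tey26} on finite-level characters are recovered in a few lines in Corollary~\ref{cor:finite}. We do not revisit the other results of that paper. In particular, since we discard an event of small probability, our argument does not give the $L^2$ profile.

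\subsection{Obtaining the profile with a truncated second moment}

The proof in \cite{Tey26} has four ingredients:
\begin{enumerate}
\item[(1)] the sharp uniform character bound of \cite{OTT25}, which rests on the Naruse hook length formula and the Larsen--Shalev bounds \cite{LS08};
\item[(2)] an estimate on the Witten zeta function \cite{TT24};
\item[(3)] asymptotics of finite-level characters, found by counting ribbon tableaux;
\item[(4)] the profile for transpositions \cite{Tey20}, to which the walk is compared.
\end{enumerate}
Most of the difficulty lies in (1). None of the four is assumed here.

We first prove two elementary character bounds (Proposition~\ref{prop:char}). The first is accurate for diagrams with at most $\varepsilon n$ boxes outside the first row. The second holds for all diagrams, but is far too weak to be summed against squared dimensions. To get around this, we stop the walk at a time $s$ slightly before $t_n$. The number of cycles of length at most $\varepsilon n$ involves only diagrams covered by the first bound, and there are at most $1/\varepsilon$ longer cycles. This shows that $X_s$ has at most $(\ln n)^2$ cycles with high probability. On that event, conjugacy invariance alone bounds the density of $X_s$ by $e^{(\ln n)^3}$. The remaining steps multiply each high frequency by $e^{-\Omega(\sqrt n)}$, which is much more than needed. A second moment computation concludes.

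Several ideas are borrowed. The identity \eqref{eq:FS}, from which the character bounds start, is a form of a formula of F\'eray and \'Sniady \cite[Section~2.1]{FS11}. Deriving a profile from an $L^2$ approximation by an explicit measure, with the help of Young's rule, is the idea of Jain and Sawhney \cite{JS24}; they take the high-frequency estimates from \cite{DS81}. The moments of the number of fixed points are computed by Fulman's method \cite{Ful24}, and character expansions of cycle counts were used by Alon and Kozma \cite{AK13}. The last step, in which a second moment is fully explained by a Poisson statistic, follows the pattern of small subgraph conditioning \cite{RW92,Jan95}.

\subsection{Notation}

For $\sigma\in\kS_n$, let $f_i(\sigma)$ be the number of cycles of length $i$ and $\cyc(\sigma)=\sum_i f_i(\sigma)$. We set $[n]=\{1,\dots,n\}$ and $x^{\downarrow j}=x(x-1)\cdots(x-j+1)$.

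As in \cite{Tey26}, the irreducible representation indexed by $\lambda\vdash n$ has dimension $d_\lambda$, character $\ch^\lambda$ and normalized character $\chi^\lambda=\ch^\lambda/d_\lambda$. Its \emph{level} is $r(\lambda)=n-\lambda_1$. Deleting the first row of $\lambda$ gives $\lambda^*\vdash r(\lambda)$, and transposing $\lambda$ gives $\lambda'$. The representation theory that we use is classical, see \cite{Sag01,Dia88}, and is recalled where it is needed.

\section{Bounds on characters}\label{s:char}

\subsection{General statements}

In this section $\sigma\in\kS_n$ has $f$ fixed points, and its support $S$ has size $k=n-f$.

\begin{proposition}\label{prop:char}
Assume that $f\geq1$, and let $\lambda\vdash n$ have level $r$.
\begin{enumerate}
\item If $r\leq n/2$, then
\begin{equation}
\left|\chi^\lambda(\sigma)-\frac{f^{\downarrow r}}{n^{\downarrow r}}\right|\leq\Big(\frac fn\Big)^r\big(e^{6kr^2/f^2}-1\big),
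\qquad\text{and hence}\qquad
|\chi^\lambda(\sigma)|\leq\Big(\frac fn\Big)^re^{6kr^2/f^2}.
\end{equation}
\item For every value of $r$,
\begin{equation}
|\chi^\lambda(\sigma)|\leq\frac nf\exp\Big(-\frac{kr\lambda_1}{2n^2}\Big)+n\exp\Big(-\frac{f\lambda_1}{2n}\Big).
\end{equation}
\end{enumerate}
\end{proposition}

The two parts of the next statement are Theorems~2.2 and~2.1 of \cite{Tey26}. Only the first is used for Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:finite}
Fix $r\geq0$. As $n\to\infty$, the following hold uniformly in $\sigma$ and in $\lambda\vdash n$ of level~$r$.
\begin{enumerate}
\item If $f\geq\sqrt n$, then $\chi^\lambda(\sigma)=(f/n)^r\big(1+O_r(k/f^2)\big)$.
\item $|\ch^\lambda(\sigma)|=O_r(M(\sigma)^r)$, where $M(\sigma)=\max_{i\geq1}f_i(\sigma)^{1/i}$.
\end{enumerate}
\end{corollary}

\subsection{Characters and random subsets}

For $D\subset[n]$ let $b(D)=|\sigma(D)\setminus D|$. Thus $D$ is a union of whole cycles of $\sigma$ and of $b(D)$ maximal arcs of other cycles, and $b(D)=b(D\cap S)$.

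\begin{lemma}\label{lem:key}
Let $\lambda\vdash n$ have level $r$, and let $A$ be a uniform subset of $[n]$ of size $r$. Then
\begin{equation}
\big|\chi^\lambda(\sigma)-\bbP(A\cap S=\emptyset)\big|\leq\bbE\left[\binom{\lambda_1}{b(A)}^{-1}\one_{A\cap S\neq\emptyset}\right].
\end{equation}
In particular, $|\chi^\lambda(\sigma)|\leq\bbE\big[\binom{\lambda_1}{b(A)}^{-1}\big]$.
\end{lemma}

\begin{proof}
Fix a filling $T$ of $\lambda$ by $1,\dots,n$. Let $B$ be the set of entries of its first row, and $A_0=[n]\setminus B$. Recall that the tabloid $\{T\}$ records the set of entries of each row of $T$, and that the irreducible representation $\lambda$ is generated by the polytabloid $e_T=\sum_\pi\sgn(\pi)\{\pi T\}$, where $\pi$ runs over the permutations preserving each column of $T$ \cite[Sections~2.3 and~2.4]{Sag01}. The tabloids in this sum are distinct. For $\tau\in\kS_n$, let $c(\tau)\in\{0,1,-1\}$ be the coefficient of $\{\tau T\}$ in $e_T$.

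Let $\tau$ be a uniform conjugate of $\sigma$. By Schur's lemma, $\bbE[\tau^{-1}e_T]=\chi^\lambda(\sigma)e_T$. Comparing the coefficients of $\{T\}$ gives
\begin{equation}\label{eq:FS}
\chi^\lambda(\sigma)=\bbE[c(\tau)].
\end{equation}
If $\tau$ fixes every point of $A_0$, then $\{\tau T\}=\{T\}$ and $c(\tau)=1$. In general, $c(\tau)=0$ unless $\tau(B)$ contains exactly one entry of each column of $T$.

Now conjugate $\tau$ by an independent uniform permutation $\pi$ of $B$. This changes neither the law of $\tau$ nor whether it fixes every point of $A_0$, and it replaces $\tau(B)$ by $\pi\tau(B)$. Given $\tau$, the set $\pi\tau(B)\cap A_0$ is deterministic, while $B\setminus\pi\tau(B)$ is a uniform subset of $B$ of size
\[
j=|B\setminus\tau(B)|=|\tau(A_0)\setminus A_0|.
\]
For $c(\pi\tau\pi^{-1})$ to be nonzero, this subset must consist exactly of the first-row entries of the columns that meet $\tau(B)\cap A_0$. Hence $\bbE\big[|c(\pi\tau\pi^{-1})|\;\big|\;\tau\big]\leq\binom{\lambda_1}{j}^{-1}$.

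Finally, write $\tau=g^{-1}\sigma g$ with $g$ uniform in $\kS_n$, and take $A=g(A_0)$. Then $j=b(A)$, and $\tau$ fixes every point of $A_0$ if and only if $A\cap S=\emptyset$. This proves the first inequality. The second follows because $b(A)=0$ when $A\cap S=\emptyset$.
\end{proof}

\subsection{Two counting estimates}

The first estimate removes all dependence on the lengths of the cycles of $\sigma$.

\begin{lemma}\label{lem:transfer}
For $x,y,w>0$,
\begin{equation}
\sum_{D\subset S}x^{|D|}y^{k-|D|}w^{b(D)}\leq(x^2+2wxy+y^2)^{k/2}.
\end{equation}
\end{lemma}

\begin{proof}
The sum factorizes over the nontrivial cycles of $\sigma$. Going around a cycle, one enters $D$ as often as one leaves it, so a cycle of length $\ell$ contributes the factor $\Tr H^\ell$, where
\[
H=\begin{pmatrix}x&\sqrt{wxy}\\ \sqrt{wxy}&y\end{pmatrix}.
\]
Since $H$ has real eigenvalues and $\ell\geq2$, we have $\Tr H^\ell\leq(\Tr H^2)^{\ell/2}=(x^2+2wxy+y^2)^{\ell/2}$.
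\end{proof}

The second compares sampling with and without replacement. Bounds of this type are well known, see \cite{DSW21}.

\begin{lemma}\label{lem:sampling}
Let $A$ be a uniform subset of $[n]$ of size $r$, where $0<r<n$. Set $p=r/n$ and $q=1-p$. For every nonempty $U\subset[n]$ and every $D\subset U$,
\begin{equation}
\bbP(A\cap U=D)\leq\frac{n}{n-|U|+1}\,p^{|D|}q^{|U|-|D|}.
\end{equation}
\end{lemma}

\begin{proof}
With $i=|D|$ and $j=|U|-|D|$, the probability is $r^{\downarrow i}(n-r)^{\downarrow j}/n^{\downarrow(i+j)}$. We may assume that $i\leq r$ and $j\leq n-r$, and the claim becomes
\[
\prod_{v=0}^{i-1}\Big(1-\frac vr\Big)\prod_{v=0}^{j-1}\Big(1-\frac v{n-r}\Big)\leq\prod_{v=0}^{i+j-2}\Big(1-\frac vn\Big).
\]
This is clear if $i=0$ or $j=0$. Otherwise $\max\big(\frac{i-1}{r},\frac{j-1}{n-r}\big)\geq\frac{i+j-2}{n}$, so the last factor of one of the products on the left is at most the last factor on the right. Remove these two factors and use induction on $i+j$.
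\end{proof}

\subsection{Proofs of Proposition~\ref{prop:char} and Corollary~\ref{cor:finite}}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
Both parts are trivial if $r=0$ or $k=0$, so we exclude these cases. Let $A$ be as in Lemma~\ref{lem:key}.

(a) Set $x=2r/f$. For $D\subset S$ of size $j\leq r$,
\[
\bbP(A\cap S=D)=\frac{\binom f{r-j}}{\binom nr}
=\frac{f^{\downarrow(r-j)}}{n^{\downarrow(r-j)}}\cdot\frac{r^{\downarrow j}}{(n-r+j)^{\downarrow j}}
\leq\Big(\frac fn\Big)^{r-j}\Big(\frac{2r}n\Big)^j=\Big(\frac fn\Big)^rx^j,
\]
and for $j>r$ the probability is zero. In particular $\bbP(A\cap S=\emptyset)=f^{\downarrow r}/n^{\downarrow r}\leq(f/n)^r$. Moreover $\binom{\lambda_1}{b}^{-1}\leq(b/\lambda_1)^b\leq x^b$ for $1\leq b\leq r$. By Lemmas~\ref{lem:key} and~\ref{lem:transfer},
\[
\left|\chi^\lambda(\sigma)-\frac{f^{\downarrow r}}{n^{\downarrow r}}\right|
\leq\Big(\frac fn\Big)^r\sum_{\emptyset\neq D\subset S}x^{|D|+b(D)}
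\leq\Big(\frac fn\Big)^r\big((1+3x^2)^{k/2}-1\big).
\]
It remains to note that $(1+3x^2)^{k/2}\leq e^{6kr^2/f^2}$.

(b) Let $F$ be the number of fixed points of $\sigma$ outside $A$. These points lie neither in $A$ nor in $\sigma(A)$, so $F\leq\lambda_1-b(A)$. Since $\binom{\lambda_1}{b}\geq2^{\min(b,\lambda_1-b)}$, Lemma~\ref{lem:key} gives
\[
|\chi^\lambda(\sigma)|\leq\bbE[2^{-b(A)}]+\bbE[2^{-F}].
\]
Let $p=r/n$ and $q=\lambda_1/n$. By Lemma~\ref{lem:sampling} with $U=S$ and Lemma~\ref{lem:transfer}, the first term is at most
\[
\frac nf(p^2+pq+q^2)^{k/2}=\frac nf(1-pq)^{k/2}\leq\frac nfe^{-kpq/2}.
\]
By Lemma~\ref{lem:sampling} with $U=[n]\setminus S$, the second is at most $n(p+q/2)^f\leq ne^{-fq/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
(a) Here $k/f^2\leq1$. The claim follows from Proposition~\ref{prop:char}(a) and the identity
\[
\frac{f^{\downarrow r}}{n^{\downarrow r}}=\Big(\frac fn\Big)^r\prod_{i=0}^{r-1}\Big(1-\frac{ik}{f(n-i)}\Big).
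\]

(b) We have $d_\lambda\leq\binom nrd_{\lambda^*}$ (see \eqref{eq:dim} below), so $|\ch^\lambda(\sigma)|\leq d_{\lambda^*}\sum_{|A|=r}\binom{n-r}{b(A)}^{-1}$ by Lemma~\ref{lem:key}. To specify a set $A$ of size $r$ with $b(A)=j$, there are $O_r(M(\sigma)^r)$ choices for its whole cycles and at most $(rn)^j$ choices for its arcs. As $j\leq r$ and $\binom{n-r}{j}^{-1}=O_r(n^{-j})$, the sum is $O_r(M(\sigma)^r)$.
\end{proof}

\section{Preliminaries for the application to cutoff profiles}

\subsection{Fourier analysis and Young's rule}

Norms, inner products and convolutions of real functions on $\kS_n$ are taken with respect to the uniform probability measure. Thus $(\phi*\psi)(\pi)=\frac1{n!}\sum_\tau\phi(\tau)\psi(\tau^{-1}\pi)$. For class functions, set $\widehat\phi(\lambda)=\langle\phi,\ch^\lambda\rangle$. Then
\begin{equation}\label{eq:fourier}
\langle\phi,\psi\rangle=\sum_{\lambda\vdash n}\widehat\phi(\lambda)\widehat\psi(\lambda)
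\qquad\text{and}\qquad
\widehat{\phi*\psi}(\lambda)=\frac{\widehat\phi(\lambda)\widehat\psi(\lambda)}{d_\lambda}.
\end{equation}
Since $\ch^{\lambda'}=\sgn\cdot\ch^\lambda$, we have $|\widehat\phi(\lambda')|=|\widehat\phi(\lambda)|$ whenever $\phi$ is supported on one coset of $\kA_n$.

Recall that $d_\lambda$ counts the standard tableaux of shape $\lambda$, and that $\sum_{\mu\vdash r}d_\mu^2=r!$. If $\lambda$ has level $r\leq n/2$, then
\begin{equation}\label{eq:dim}
\binom{n-r}{r}d_{\lambda^*}\leq d_\lambda\leq\binom nrd_{\lambda^*}.
\end{equation}
Indeed, a standard tableau is determined by its part outside the first row, and any increasing filling of that part by distinct numbers from $\{r+1,\dots,n\}$ can occur.

Let $m\leq n/2$. The permutation representation of $\kS_n$ on $m$-tuples of distinct points has character $f_1^{\downarrow m}$. By Young's rule \cite[Theorem~2.11.2]{Sag01}, it contains $\lambda$ only if $r(\lambda)\leq m$, with multiplicity the number of standard tableaux of skew shape $\lambda/(n-m)$. This shape consists of $\lambda^*$ and a separate row of $m-r(\lambda)$ boxes, so
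\begin{equation}\label{eq:young}
f_1^{\downarrow m}=\sum_{r(\lambda)\leq m}\binom{m}{r(\lambda)}d_{\lambda^*}\,\ch^\lambda.
\end{equation}

\subsection{Uniform permutations}

The number of cycles of a uniform element of $\kS_n$ is a sum of independent Bernoulli variables with parameters $1,\frac12,\dots,\frac1n$. Hence $\|\cyc\|_2=O(\ln n)$.

If $Y$ is uniform on a coset of $\kA_n$, then $\bbE[f_1(Y)^{\downarrow j}]$ equals $1$ for $j\leq n-2$ and is at most $2$ for all $j$. By the method of moments, and by expanding $z^{f_1}$ in powers of $z-1$,
\begin{equation}\label{eq:unif}
f_1(Y)\to\Poiss(1)\text{ in law,}\qquad\text{and}\qquad\bbE\big[z^{f_1(Y)}\big]\to e^{z-1}\text{ for each }z\geq1.
\end{equation}

\section{Cutoff profile for conjugacy classes}

\subsection{Setup}

We work under the assumptions of Theorem~\ref{thm:main} and drop the index $n$, which is always taken large enough. Constants may depend on $\delta$ and $a$. Write $f=f_1(\cC)$, $k=n-f$, $\kE=\kE(\cC,t)$ and $\theta=e^{-a}$. Note that $\delta<1$ and $k/n\leq\ln(n/f)\leq k/(\delta n)$. The assumption on $t$ gives
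\begin{equation}\label{eq:t}
n(f/n)^t\to\theta\qquad\text{and}\qquad tk\leq2n\ln n.
\end{equation}
Let $\rho_j=n!\,\bbP(X_j=\cdot)$ be the density of $X_j$, so that $\rho_{i+j}=\rho_i*\rho_j$ and $\widehat\rho_j(\lambda)=d_\lambda\chi^\lambda(\cC)^j$.

Put $\varepsilon=\delta^2/100$, let $u$ be the smallest integer with $(f/n)^{2u}\leq\varepsilon/2$, and define
\begin{equation}
s=t-u,\qquad\beta=(f/n)^{2u},\qquad m=\lceil\beta n+n^{2/3}\rceil.
\end{equation}
Then $\delta^2\varepsilon/2\leq\beta\leq\varepsilon/2$. Consequently $uk=\Theta(n)$, $1\leq s\leq t$, $m\sim\beta n$ and $m\leq\varepsilon n$.

For $\lambda$ of level $r\leq m$, set $\kappa_\lambda=\binom mrd_{\lambda^*}/d_\lambda$. By \eqref{eq:dim},
\begin{equation}\label{eq:kappa}
\Big(\frac{m-r}{n}\Big)^r\leq\frac{\binom mr}{\binom nr}\leq\kappa_\lambda\leq\frac{\binom mr}{\binom{n-r}r}\leq1.
\end{equation}
These weights will stand in for $\chi^\lambda(\cC)^{2u}$. Their advantage is that, by \eqref{eq:fourier} and \eqref{eq:young}, every class function $\phi$ satisfies
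\begin{equation}\label{eq:positive}
\sum_{r(\lambda)\leq m}\kappa_\lambda\widehat\phi(\lambda)^2=\big\langle\phi*\phi,f_1^{\downarrow m}\big\rangle,
\end{equation}
and the right-hand side is nondecreasing in $\phi$ when $\phi\geq0$.

\subsection{Contribution of the low levels}

\begin{lemma}\label{lem:low}
As $n\to\infty$:
\begin{enumerate}
\item $f_1(X_t)\to\Poiss(1+\theta)$ in law;
\item $\sum_{r(\lambda)\leq m}\widehat\rho_s(\lambda)^2=O(1)$;
\item $\sum_{r(\lambda)\leq m}\kappa_\lambda\widehat\rho_s(\lambda)^2\to e^{\theta^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:t} we have $tk/f^2\to0$. So if $\lambda^*\vdash r$ is fixed, Corollary~\ref{cor:finite}(a) and \eqref{eq:dim} give
\begin{equation}\label{eq:fixedlevel}
\widehat\rho_t(\lambda)\to\frac{d_{\lambda^*}}{r!}\theta^r
\qquad\text{and}\qquad
\beta^{r/2}\widehat\rho_s(\lambda)\to\frac{d_{\lambda^*}}{r!}\theta^r.
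\end{equation}

(a) For fixed $j$, \eqref{eq:young} and \eqref{eq:fixedlevel} yield $\bbE[f_1(X_t)^{\downarrow j}]\to\sum_{r=0}^j\binom jr\theta^r=(1+\theta)^j$. These are the factorial moments of $\Poiss(1+\theta)$.

(b) Let $r\leq m$. By \eqref{eq:dim}, $\sum_{r(\lambda)=r}d_\lambda^2\leq n^{2r}/r!$. Also, $n^2(f/n)^{2s}\sim\theta^2/\beta$ is bounded by a constant $C$. Proposition~\ref{prop:char}(a) and \eqref{eq:t} therefore give
\[
\sum_{r(\lambda)=r}\widehat\rho_s(\lambda)^2\leq\frac{C^r}{r!}\exp\Big(\frac{12skr^2}{f^2}\Big)\leq\frac{C^r}{r!}\exp\Big(\frac{24r^2\ln n}{\delta^2n}\Big).
\]
For $r\leq1$ the last exponential is at most $2$. For $2\leq r\leq\varepsilon n$ we have $r/\ln r\leq\varepsilon n/\ln(\varepsilon n)\leq2\varepsilon n/\ln n$, so it is at most $r^{48\varepsilon r/\delta^2}\leq r^{r/2}$. Thus level $r$ contributes at most $2C^rr^{r/2}/r!$, which is summable in $r$ and does not depend on $n$.

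(c) At a fixed level $r$ we have $\kappa_\lambda\sim\beta^r$ by \eqref{eq:kappa}, so by \eqref{eq:fixedlevel} the contribution of this level tends to $\theta^{2r}/r!$. Since $\kappa_\lambda\leq1$, the bound obtained in (b) allows us to conclude by dominated convergence.
\end{proof}

\subsection{The number of cycles}

\begin{lemma}\label{lem:cycles}
We have $\bbE[\cyc(X_s)]=O(\ln n)$.
\end{lemma}

\begin{proof}
Let $N=f_1+\dots+f_m$. For $\ell\leq m$ and $\pi\in\kS_n$,
\[
\ell f_\ell(\pi)=\sum_{x_1,\dots,x_\ell\text{ distinct}}\one_{(\pi(x_1),\dots,\pi(x_\ell))=(x_2,\dots,x_\ell,x_1)}.
\]
Each summand is a matrix coefficient of the representation on $\ell$-tuples of distinct points, whose irreducible constituents have level at most $\ell$. By Schur orthogonality, $\widehat N(\lambda)=0$ whenever $r(\lambda)>m$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:low}(b) give
\[
\bbE[N(X_s)]=\sum_{r(\lambda)\leq m}\widehat N(\lambda)\widehat\rho_s(\lambda)=O(\|N\|_2)=O(\|\cyc\|_2)=O(\ln n).
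\]
Finally, $\cyc\leq N+n/m=N+O(1)$.
\end{proof}

\subsection{The truncated second moment}

We now discard the trajectories that have many cycles at time $s$. Define the class functions
\begin{equation}
\phi=\rho_s\one_{\cyc\leq(\ln n)^2}\qquad\text{and}\qquad\psi=\phi*\rho_u.
\end{equation}
Then $0\leq\psi\leq\rho_t$, so $\psi$ is supported on $\kE$. By Lemma~\ref{lem:cycles} and Markov's inequality,
\begin{equation}\label{eq:L1}
\|\rho_t-\psi\|_1=\bbP\big(\cyc(X_s)>(\ln n)^2\big)\to0.
\end{equation}

\begin{lemma}\label{lem:second}
We have $\|\psi\|_2^2\leq2e^{\theta^2}+o(1)$.
\end{lemma}

\begin{proof}
We have $\widehat\psi(\lambda)=\widehat\phi(\lambda)\chi^\lambda(\cC)^u$ and $|\widehat\psi(\lambda')|=|\widehat\psi(\lambda)|$. Hence
\begin{equation}\label{eq:split}
\|\psi\|_2^2\leq2\sum_{r(\lambda)\leq\sqrt n}\widehat\phi(\lambda)^2\chi^\lambda(\cC)^{2u}+\sum_{r(\lambda),\,r(\lambda')>\sqrt n}\widehat\phi(\lambda)^2\chi^\lambda(\cC)^{2u}.
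\end{equation}

\emph{The first sum.} Let $r=r(\lambda)\leq\sqrt n$. By Proposition~\ref{prop:char}(a), the bound $uk=O(n)$, the definition of $m$, and \eqref{eq:kappa},
\[
\chi^\lambda(\cC)^{2u}\leq\big(\beta e^{12ukr/f^2}\big)^r=\big(\beta+O(n^{-1/2})\big)^r\leq\Big(\frac{m-r}n\Big)^r\leq\kappa_\lambda.
\]
Since $0\leq\phi\leq\rho_s$, it follows from \eqref{eq:positive} and Lemma~\ref{lem:low}(c) that the first sum is at most
\[
\sum_{r(\lambda)\leq m}\kappa_\lambda\widehat\phi(\lambda)^2\leq\sum_{r(\lambda)\leq m}\kappa_\lambda\widehat\rho_s(\lambda)^2=e^{\theta^2}+o(1).
\]

\emph{The second sum.} Let $r(\lambda),r(\lambda')>\sqrt n$. Transposing $\lambda$ does not change $|\chi^\lambda(\cC)|$, and $\lambda_1\lambda_1'\geq n$, so we may assume that $\lambda_1\geq\sqrt n$. As $r(\lambda)+\lambda_1=n$, we then have $r(\lambda)\lambda_1\geq n^{3/2}/2$. Proposition~\ref{prop:char}(b) and $k\leq n$ give
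\[
|\chi^\lambda(\cC)|\leq\frac nfe^{-k/(4\sqrt n)}+ne^{-\delta\sqrt n/2}\leq\frac nf\,e^{-\delta k/(4\sqrt n)}\big(1+ne^{-\delta\sqrt n/4}\big).
\]
Since $(n/f)^{2u}=1/\beta=O(1)$ and $u\leq uk=\Theta(n)$, we obtain $\chi^\lambda(\cC)^{2u}\leq e^{-\gamma\sqrt n}$ for a constant $\gamma>0$. The second sum in \eqref{eq:split} is therefore at most $e^{-\gamma\sqrt n}\|\phi\|_2^2$.

It remains to bound $\|\phi\|_2$. The law of $X_s$ is constant on the conjugacy class of any $\pi\in\kS_n$, so $\rho_s(\pi)$ is at most $n!$ divided by the size of this class, which is the order of the centralizer of $\pi$. An element of the centralizer is determined by the image of one point from each cycle of $\pi$, so $\rho_s(\pi)\leq n^{\cyc(\pi)}$. Hence $\|\phi\|_2^2\leq\|\phi\|_\infty\|\phi\|_1\leq e^{(\ln n)^3}$, and the second sum tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

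\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L(j)=e^{-\theta}(1+\theta)^j$ be the density of $\Poiss(1+\theta)$ with respect to $\Poiss(1)$. Let $Y$ be uniform on $\kE$, so that its density is $2\cdot\one_\kE$, and set $h=2\cdot\one_\kE\,L(f_1)$. By \eqref{eq:unif},
\[
\|h\|_2^2=2\,\bbE\big[L(f_1(Y))^2\big]\to2e^{-2\theta}e^{(1+\theta)^2-1}=2e^{\theta^2}.
\]
Since $\psi$ is supported on $\kE$, we have $\langle\psi,h\rangle=2\sum_{j\geq0}L(j)\langle\psi,\one_{f_1=j}\rangle$. By \eqref{eq:L1}, $\langle\psi,\one_{f_1=j}\rangle=\bbP(f_1(X_t)=j)+o(1)$. Lemma~\ref{lem:low}(a) and Fatou's lemma then give
\[
\liminf_{n\to\infty}\langle\psi,h\rangle\geq2\sum_{j\geq0}L(j)\,e^{-1-\theta}\frac{(1+\theta)^j}{j!}=2e^{\theta^2}.
\]
Together with Lemma~\ref{lem:second}, these two estimates show that $\|\psi-h\|_2^2=\|\psi\|_2^2-2\langle\psi,h\rangle+\|h\|_2^2\to0$. Using \eqref{eq:L1} once more,
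\begin{equation}\label{eq:tilt}
\|\rho_t-h\|_1\leq\|\rho_t-\psi\|_1+\|\psi-h\|_2\to0.
\end{equation}
Writing $x_+=\max(x,0)$, we conclude that
\[
\dtv\big(\Unif_\cC^{*t},\Unif_\kE\big)=\big\|(2\cdot\one_\kE-\rho_t)_+\big\|_1=\bbE\big[\big(1-L(f_1(Y))\big)_+\big]+o(1).
\]
The function $(1-L)_+$ is bounded, so by \eqref{eq:unif} the right-hand side converges to $\bbE[(1-L(Z))_+]$, where $Z$ has law $\Poiss(1)$. By the definition of $L$, this limit is $\dtv(\Poiss(1),\Poiss(1+e^{-a}))$.
\end{proof}

\end{document}
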